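\documentclass[a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\setlist[enumerate]{itemsep=0pt,label=$(\mathrm{\roman*})$}
\setlist[itemize]{itemsep=0pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\C}{\mathscr{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Cf}{\textit{cf.}\ }
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
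\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\tr}{tr}

\title{Tate duality and Galois symbol maps over a higher local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a local field, the Kummer images of an abelian variety and of its dual are exact annihilators of each other. We determine how far this theorem of Tate extends to local fields of any dimension, with Galois symbol maps in place of Kummer maps. The defect is given by a closed formula in the toric ranks of the iterated reductions, exactly for Jacobians and up to bounded exponent in general. The formula includes the $p$-primary part in mixed characteristic.
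\end{abstract}

\section{Introduction}

Let $F$ be a \textbf{$d$-local field}. This means that we are given fields $F=F_d,F_{d-1},\dots,F_0$, where $F_0$ is finite of characteristic $p$ and each $F_s$ with $s\ge1$ is a complete discrete valuation field with residue field $F_{s-1}$. Let $A$ be an abelian variety over $F$ with dual $A^t$. For $n$ invertible in $F$ and $i,j\ge0$ with $i+j=d-1$, the Weil pairing gives
\begin{equation}\label{eq:cup}
H^{j+1}(F,A[n](j))\times H^{i+1}(F,A^t[n](i))\to H^{d+1}(F,\Z/n(d))\simeq\Z/n .
\end{equation}
For $d=1$, Tate's duality theorem (\cite{Tat57}, \cite{Mil06}) says that $A(F)/n$ and $A^t(F)/n$ are exact annihilators under \eqref{eq:cup}. For $d\ge2$, rational points have to be replaced by the Somekawa $K$-groups \cite{Som90}, and the Kummer map by the \textbf{Galois symbol map}
\[
K(F;A,\underbrace{\Gm,\dots,\Gm}_{j})/n\to H^{j+1}(F,A[n](j)).
\]
We denote its image by $S^j_n(A)$. The groups $S_n^j(A)$ and $S_n^i(A^t)$ are orthogonal. The problem of extending Tate's theorem to $F$ is therefore \emph{to compute the defect}
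\[
D^j_n(A):=S_n^i(A^t)^{\perp}/S_n^j(A).
\]

The answer depends on $d$ integers $r_1(A),\dots,r_d(A)$. Here $r_d(A)$ is the split toric rank of the special fiber of the N\'eron model of $A$. The number $r_{d-1}(A)$ is the same invariant for the abelian part of this fiber, and so on (see Def.~\ref{def:rA}). Define $w_q(A)$ by
\begin{equation}\label{eq:w}
\sum_q w_q(A)\,T^q=\sum_{s=1}^{d}r_s(A)\,(T+T^{s+2})(1+T)^{d-s}.
\end{equation}

\begin{thm}\label{thm:main}
Let $0\le j\le d-1$, and let $n$ be invertible in $F$.
\begin{enumerate}
\item If $A$ is the Jacobian of a smooth projective geometrically connected curve with an $F$-rational point, then
\[
D_n^j(A)\simeq(\Z/n)^{\oplus w_{j+2}(A)}.
\]
\item For any $A$, there is a homomorphism $(\Z/n)^{\oplus w_{j+2}(A)}\to D^j_n(A)$ whose kernel and cokernel are killed by a positive integer depending only on $A$.
\end{enumerate}
\end{thm}

For a Jacobian, Tate's theorem thus holds in all degrees if and only if $r_1=\dots=r_{d-1}=0$. For example, let $k$ be a $p$-adic field and $F=k((t))$. It holds for the Tate curve with period $t$. For the Tate curve with period $p$, we have $D^0_n\simeq D^1_n\simeq\Z/n$.

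For the Weil--Ch\^atelet group we can also treat torsion divisible by the characteristic. For a finite extension $L/F$, let $\langle\ ,\ \rangle:A^t(L)\times H^1(L,A)\to\Br(L)$ be Tate's pairing. A class $\xi\in H^1(F,A)$ is paired with a symbol $\{a,c_1,\dots,c_{d-1}\}_{L/F}$ by
\[
\inv_L\bigl(\langle a,\xi_L\rangle\cdot\{c_1,\dots,c_{d-1}\}\bigr)\in\Q/\Z\qquad(a\in A^t(L),\ c_1,\dots,c_{d-1}\in L^\times).
\]
Let $W(A)\subset H^1(F,A)$ be the group of classes orthogonal to all symbols.

\begin{thm}\label{thm:WC}
The group $W(A)$ is the direct sum of $(\Q/\Z)^{\oplus w_2(A)}$ and a group of finite exponent, where $w_2(A)=\sum_s(d-s)r_s(A)$. The second summand is zero for Jacobians as in Theorem \ref{thm:main}. If $A$ extends to an abelian scheme over the rank $d$ valuation ring of $F$, then $W(A)=0$.
\end{thm}

Both theorems come from a computation of Tate--Shafarevich groups. Let $K$ be a function field in one variable over $F$, and let $C$ be its regular projective curve. For any $n\ge1$, put
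\[
W^q_n(K):=\Ker\Bigl(H^q(K,\Z/n(q-1))\to\prod_{x\in C_0}H^q(K_x,\Z/n(q-1))\Bigr).
\]
The dual graphs of the iterated reductions of $C$ define integers $r_s(K)$ (Def.~\ref{def:rK}), and hence integers $w_q(K)$ by \eqref{eq:w}.

\begin{thm}[Thm.~\ref{thm:sha}]\label{thm:introsha}
For all $q,n\ge1$, we have $W^q_n(K)\simeq(\Z/n)^{\oplus w_q(K)}$.
\end{thm}

We end with some remarks on earlier work. For $d=1$, the polynomial \eqref{eq:w} is $r_1(T+T^3)$. In that case Theorem \ref{thm:introsha} is due to Saito \cite{Sai85} for $q=1$, to Lichtenbaum \cite{Lic69} for $q=2$, and to Kato \cite{Kat86} for $q=3$. Our use of reciprocity laws on a regular model follows Saito and Kato. Annihilators of Galois symbols over $p$-adic fields were studied by Gazaki \cite{Gaz19}.

Duality for abelian varieties over higher local fields was considered by Koya \cite{Koy00} and by Izquierdo \cite{Izq17}, whose duality theorems hold modulo divisible subgroups. When $\ch F_1=0$, Izquierdo also proved duality theorems for Tate--Shafarevich groups of $K$ and investigated the vanishing of $W^2$ (\cite{Izq15}, \cite{Izq16}). For Jacobians, Hiranouchi and Sugiyama \cite{HS26} recently proved that the Galois symbol map is injective. Our results concern its image.

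When $\ch F_{d-1}=p$ divides $n$ and $d\ge2$, the cohomology groups above are in general infinite. The main step in this case is a local-global principle for discrete valuations (Prop.~\ref{prop:LG}). For $n$ prime to the residue characteristic, principles of this kind go back to Harbater, Hartmann and Krashen \cite{HHK14}. We do not determine the groups of bounded exponent that occur for a general abelian variety.

\subsection*{Contents}
\begin{itemize}[label=$\circ$]
\item Section \ref{sec:local}: We collect Kato's results on discrete valuation fields and derive two consequences.
\item Section \ref{sec:LG}: We prove the local-global principle and a gluing lemma on a regular model.
\item Section \ref{sec:sha}: We compute $W^q_n(K)$ by induction on $d$.
\item Section \ref{sec:symbol}: We identify the defect of a Jacobian with $W^{j+2}_n(K)$, and pass to arbitrary abelian varieties by means of correspondences.
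\end{itemize}

\subsection*{Notation}
A \textbf{function field} over $F$ is a finitely generated extension of transcendence degree one. It need not be separable, and $F$ need not be algebraically closed in it. We write
\begin{itemize}
\item $O_F$, $\pi_F$, $k=F_{d-1}$: the discrete valuation ring of $F$, a uniformizer, and the residue field,
\item $C_0$, $K_x$: the set of closed points of $C$, and the completion of $K$ at $x\in C_0$,
\item $K^M_r(E)$: the Milnor $K$-group of a field $E$,
\item $R^h$, $\wh R$: the henselization and the completion of a local ring $R$.
\end{itemize}

\section{Higher local fields}\label{sec:local}

\subsection*{Kato's cohomology groups}
Let $E$ be a field. Put $\Z/n(r)=\mu_n^{\otimes r}$ if $n$ is invertible in $E$, and $\Z/p^e(r)=W_e\Omega^r_{\log}[-r]$ if $\ch E=p$. For general $n$, take the direct sum of the two parts. Put
\[
H^q_n(E):=H^q(E,\Z/n(q-1))\quad(q\ge1),\qquad H^0_n(E):=0 .
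\]
These groups form a graded module over $K^M_*(E)$. By \cite{Voe11} and \cite[Cor.~2.8]{BK86},
\begin{equation}\label{eq:NR}
K^M_r(E)/n\simeq H^r(E,\Z/n(r)).
\end{equation}
It follows that $H^q_n(E)$ is the $n$-torsion subgroup of $H^q_{nn'}(E)$.

Suppose $\ch E=p$. Then $K_r^M(E)/p$ and $H^{r+1}_p(E)$ are the kernel and the cokernel of
\[
1-C^{-1}:\Omega^r_E\to\Omega^r_E/d\Omega_E^{r-1}.
\]
We write $[\omega]\in H_p^{r+1}(E)$ for the class of $\omega\in\Omega^r_E$. For $n=p^e$, the group $H^q_n(E)$ is generated by the products $\chi\{c_1,\dots,c_{q-1}\}$ with $\chi\in H^1_n(E)$.

Let $R$ be a henselian regular local ring with maximal ideal $\m$, residue field $\kappa$ and fraction field $E$. There is a homomorphism
\[
i_R:H_n^q(\kappa)\to H_n^q(E).
\]
For $n$ invertible in $\kappa$, it is the usual inflation. For $n$ a power of $p=\ch\kappa$, it sends $\chi\{c_1,\dots\}$ to $\tilde\chi\{\tilde c_1,\dots\}$, where the tilde denotes a lift to $R$. For discrete valuation rings, this map is defined in \cite[\S1]{Kat89}.

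The general case reduces to that one. Every element of $1+\m$ is a norm from the finite \'etale extension which splits $\tilde\chi$, so the choice of lifts is irrelevant by the projection formula. A relation among the generators holds over a finitely generated subfield $\kappa_0\subset\kappa$. By lifting a separating transcendence basis and applying Hensel's lemma, we obtain a local subring of $R$ with residue field $\kappa_0$ which is a field or a henselian discrete valuation ring. So the relation lifts.

\subsection*{Discrete valuation fields}
Let $E$ be the fraction field of an excellent henselian discrete valuation ring $R$, with uniformizer $\pi$ and residue field $\kappa$. Define
\[
\lambda:H^q_n(\kappa)\oplus H_n^{q-1}(\kappa)\to H^q_n(E);\quad(a,b)\mapsto i_R(a)+i_R(b)\{\pi\}.
\]
The elements of its image are called \textbf{tame}.

\begin{thm}[{\cite{Kat82}; \cite[Thm.~5.1, Cor.~5.2, Prop.~6.1]{Kat89}}]\label{thm:kato}\leavevmode
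\begin{enumerate}
\item The map $\lambda$ is injective, and $H^q_n(E)$ is unchanged by completing $E$.
\item If $\alpha\in H^q_n(E)$ is not tame, then $\ch\kappa$ is a prime dividing $n$. Moreover, there are $h\ge1$ and $0\neq(\phi,\psi)\in\Omega^q_\kappa\oplus\Omega_\kappa^{q-1}$ with the following property. For every complete discrete valuation field $E'\supset E$ with uniformizer $\pi$, and every integer $z$ of $E'$,
\[
\alpha\{1+\pi^hz\}=\lambda([\bar z\phi],[\bar z\psi])\quad\text{in }H_n^{q+1}(E').
\]
\end{enumerate}
\end{thm}

We also note that, for a given $\alpha\in H^q_n(E)$,
\begin{equation}\label{eq:cont}
\alpha\{u\}=0\quad\text{for all $u\in E^\times$ sufficiently close to $1$.}
\end{equation}
Indeed, such $u$ is an $n$-th power if $n$ is invertible in $E$. If $n$ is a power of $\ch E$, write $\alpha$ as a sum of generators $\chi\{c_1,\dots\}$. Then such $u$ is a norm from each of the cyclic extensions involved.

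Now let $E$ be an $m$-local field. By \cite{Kat80} and \cite{Kat82}, we have $H^q_n(E)=0$ for $q>m+1$, and $\operatorname{cd}_\ell E=m+1$ for $\ell\ne\ch E$. The rule $\inv(\lambda(0,b))=\inv(b)$ defines an isomorphism
\[
\inv=\inv_E:H_n^{m+1}(E)\simeq\Z/n ,
\]
which commutes with corestriction. In characteristic $p$, we have $[E:E^p]=p^m$. Consequently $H^q_n(K)=0$ for $q>m+2$ if $K$ is a function field over $E$.

\begin{lem}\label{lem:detect}
Let $E'$ be an $m$-local field, and let $1\le q\le m+1$.
\begin{enumerate}
\item If $\alpha\in H^q_n(E')$ and $\alpha\cdot K^M_{m+1-q}(E')=0$, then $\alpha=0$.
\item Let $m\ge1$, and let $E\subset E'$ be a complete discrete valuation field with the same uniformizer. Assume that the residue extension $\kappa'/\kappa$ is separable. Then a class in $H^q_n(E)$ which vanishes in $E'$ is tame.
\end{enumerate}
\end{lem}

\begin{proof}
The case $m=0$ is trivial. Suppose that $\alpha\in H_n^q(E)$ is not tame, where $E=E'$ is allowed. By separability, the pair $(\phi,\psi)$ of Theorem \ref{thm:kato} stays non-zero over $\kappa'$. The space $\Omega^{m-1}_{\kappa'}$ is one-dimensional and maps onto $H^m_p(\kappa')\ne0$. So for any non-zero form $\omega$ over $\kappa'$ there are elements $\bar z,c_1,c_2,\dots$ with
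\[
[\bar z\omega\wedge\dlog c_1\wedge\dlog c_2\wedge\cdots]\neq0\quad\text{in }H^m_p(\kappa').
\]
In particular $[\bar z\omega]\ne0$. Hence some $\alpha\{1+\pi^hz\}$ is a non-zero tame class of $E'$. This proves (ii), and reduces (i) to tame classes.

Let $\alpha=\lambda(a,b)\ne0$. If $b\neq0$, induction on $m$ gives a symbol $\beta$ over $\kappa'$ with $\inv(b\beta)\neq0$. Then $\inv(\alpha\tilde\beta)\ne0$. If $b=0$, choose $\beta$ with $\inv(a\beta)\neq0$ and use $\tilde\beta\{\pi\}$.
\end{proof}

\subsection*{Reciprocity laws}

\begin{thm}[{\cite[\S1]{Kat86}, \Cf\cite{JSS14}}]\label{thm:rec}\leavevmode
\begin{enumerate}
\item Let $R$ be a two-dimensional complete regular local ring with $(m-1)$-local residue field. The completion of $\Frac R$ at a height one prime $\mathfrak p$ is $(m+1)$-local, and $\sum_{\mathfrak p}\inv_{\mathfrak p}=0$ on $H_n^{m+2}(\Frac R)$.
\item Let $K$ be a function field over an $m$-local field. Then $\sum_{x\in C_0}\inv_x=0$ on $H_n^{m+2}(K)$.
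\end{enumerate}
\end{thm}

\begin{lem}\label{lem:exist}
In the situation of Theorem \ref{thm:rec}\,(ii), every element of $\bigoplus_{x\in C_0}\Z/n$ with sum zero is the family of invariants of a class in $H_n^{m+2}(K)$.
\end{lem}

\begin{proof}
Let $U\subset C$ be the complement of a closed point. It is enough to show that $H_n^{m+2}(K)\to\bigoplus_{x\in U_0}\Z/n$ is surjective. For a prime $\ell\mid n$, the reduction map $H_n^{m+2}(K)\to H_\ell^{m+2}(K)$ is surjective for reasons of cohomological dimension. So we may assume $n=\ell$.

If $\ell\neq\ch K$, the cokernel embeds in $H^{m+3}(U,\Z/\ell(m+1))$. This group is zero because $U$ is an affine curve. If $\ell=\ch K$, then $\inv_x[\omega]$ depends only on the polar part of $\omega\in\Omega^{m+1}_{K_x}$. Indeed, a regular form is $z\dlog c_1\wedge\dots\wedge\dlog c_{m+1}$ with $z$ in the maximal ideal, and the Artin--Schreier class of such $z$ is trivial. Polar parts can be prescribed arbitrarily on the affine curve $U$.
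\end{proof}

\section{Local-global principle}\label{sec:LG}

In this section $d\ge1$, and $K$ is a function field over $F$.

\subsection*{Models}
A \textbf{model} of $K$ is a regular projective flat $O_F$-scheme $\C$ with function field $K$ whose reduced special fiber $Y$ has strict normal crossings. Models exist by \cite{Lip78}. A valuation of $K$ is \textbf{horizontal} if it is given by a point of $C_0$. It is \textbf{vertical} if it extends the valuation of $F$ and its residue field is transcendental over $k$. By a theorem of Zariski (\Cf\cite{Abh56}), the vertical valuations are exactly those given by components of the special fiber after finitely many blow-ups of a given model at closed points.

We write $Y_v$ for the component corresponding to $v$, and $\kappa_v$ for its function field. The \textbf{dual graph} $\Gamma$ has the components of $Y$ as vertices and the double points as edges. A \textbf{branch} is a pair $\wp=(P,v)$ with $P$ a closed point of $Y_v$. It defines a height one prime of $\OO^h_{\C,P}$ and of $\wh\OO_{\C,P}$. Put
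\begin{itemize}
\item $K^h_y:=\Frac\OO^h_{\C,y}$ for $y\in Y$, written $K_v^h$ at the generic point of $Y_v$,
\item $K^h_\wp$: the henselization of $K^h_P$ at $\wp$,
\item $K_\wp$: the completion of $\Frac\wh\OO_{\C,P}$ at $\wp$.
\end{itemize}
The field $K_\wp$ is $(d+1)$-local, and its residue field is the completion $(\kappa_v)_P$. By Theorem \ref{thm:kato}\,(i), the tame classes of $K^h_\wp$ inject into $H^q_n(K_\wp)$. If $x\in C_0$ specializes to $P$, then the closure of $x$ is a henselian local scheme. Hence $K^h_P$ is contained in the henselization of $K$ at $x$.

\subsection*{Nisnevich descent}
Take the derived direct image of $\Z/n(q-1)$ along $\Spec K\to\C$. Restrict it to $Y$, and push it forward to $Y_{\Nis}$. By the proper base change theorem, which holds for all torsion sheaves, the resulting complex computes the cohomology of $K$. Its stalks at $y$ and at $\wp$ compute the cohomology of $K_y^h$ and of $K^h_\wp$. Since $Y_{\Nis}$ has cohomological dimension one, we obtain an exact sequence
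\begin{equation}\label{eq:Nis}
0\to H^1(Y_{\Nis},\KK_{q-1}/n)\to H^q_n(K)\to H^0(Y_{\Nis},\HH^q_n)\to0 .
\end{equation}
Here $\HH_n^q$ has stalks $H^q_n(K^h_y)$, and $\KK_r/n$ has stalks $K_r^M(K^h_y)/n$ by \eqref{eq:NR}. For any sheaf $\mathscr G$ on $Y_{\Nis}$, we have the localization sequence
\begin{equation}\label{eq:loc}
\bigoplus_v\mathscr G_v\to\bigoplus_P\Coker\Bigl(\mathscr G_P\to\bigoplus_{\wp=(P,v)}\mathscr G_\wp\Bigr)\to H^1(Y_{\Nis},\mathscr G)\to0 .
\end{equation}
In particular, $H^1(Y_{\Nis},\Z/n)=H^1(\Gamma,\Z/n)$.

\begin{lem}\label{lem:H1}
For $r\ge1$, we have $H^1(Y_{\Nis},\KK_r/n)=0$.
\end{lem}

\begin{proof}
As $H^1$ is right exact, we may assume that $n=\ell$ is prime. If $\ell\ne\ch K$, the $\ell$-th powers are open in $(K^h_\wp)^\times$. The cokernels in \eqref{eq:loc} then vanish by weak approximation on $K^h_P$. So let $\ell=p=\ch K$.

Suppose first $r=1$. By \eqref{eq:Nis}, we must show that a class in $\Br(K)$ which vanishes in every $K^h_y$ is zero. By purity it lies in $\Br(\C)$, and it vanishes on every $\OO^h_{\C,y}$. On each infinitesimal neighborhood of $Y$ it is thus Nisnevich locally trivial. It is therefore trivial there, since the Nisnevich $H^2$ of a curve vanishes. The Picard groups of these neighborhoods have surjective transition maps, so the class is zero by \cite[Lem.~3.3]{Gro68}.

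For general $r$, fix a $p$-basis $b_0,\dots,b_d$ of $K$. It is also a $p$-basis of $E=K^h_\wp$. Put $\Phi(\sum z_I\dlog b_I)=\sum z_I^p\dlog b_I$. Then
\[
K^M_r(E)/p=\{\omega\in\Omega^r_E\mid(1-\Phi)\omega\in d\Omega_E^{r-1}\}.
\]
The valuation ring of $E$ is finite over its subring of $p$-th powers. Hence $d$ is continuous and has a continuous $E^p$-linear section on its image. By weak approximation, any class in the cokernel at $P$ is therefore represented by arbitrarily small forms $\omega$.

Call a form \emph{small} if its coefficients $z_I$ lie in the maximal ideal. We may assume that $\omega$ is small and that
\[
(1-\Phi)\omega=\sum_Jdf_J\wedge\dlog b_J\quad\text{with all $df_J$ small.}
\]
By Hensel's lemma, $1-\Phi$ is bijective on small forms. So $\theta_J:=(1-\Phi)^{-1}df_J$ lies in $K_1^M(E)/p$, and $\omega=\sum_J\theta_J\wedge\dlog b_J$. Thus $H^1(Y_{\Nis},\KK_r/p)$ is generated by the products of $H^1(Y_{\Nis},\KK_1/p)=0$ with the global symbols $\{b_J\}$.
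\end{proof}

\begin{lem}\label{lem:glue}
Suppose given a tame class $\gamma_v\in H_n^q(K^h_v)$ for each component, and a class $\gamma_P\in H_n^q(K^h_P)$ for each closed point. Assume that almost all $\gamma_P$ are zero, and that $\gamma_P=\gamma_v$ in $K^h_\wp$ for every branch $\wp=(P,v)$. Then these classes come from one element of $H^q_n(K)$.
\end{lem}

\begin{proof}
Write $\gamma_v=\lambda(a,b)$ with respect to a uniformizer $\pi\in K$. By the definition of $i_R$, the class $\gamma_v$ extends to a section of $\HH^q_n$ on a dense open subset of $Y_v$, whose stalk at a closed point $P$ is
\[
i_R(a(P))+i_R(b(P))\{\pi\},\qquad R=\OO^h_{\C,P}.
\]
Here $a(P)$ and $b(P)$ are the specializations of $a$ and $b$. Shrink the open set so that $\gamma_P=0$ on it. For $P$ in this set, $\gamma_v$ vanishes in $K^h_{(P,v)}$. So $a(P)=b(P)=0$ by Theorem \ref{thm:kato}\,(i), and the stalk equals $\gamma_P$. At each of the finitely many remaining points, the section glues with $\gamma_P$ along an elementary Nisnevich square. Now apply \eqref{eq:Nis}.
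\end{proof}

\subsection*{Vanishing at closed points}

\begin{prop}\label{prop:LG}
The kernel of $H^q_n(K)\to\prod_vH^q_n(K_v)$, where $v$ runs through all horizontal and vertical valuations, is $H^1(\Gamma,\Z/n)$ for $q=1$. It is zero for $q\ge2$.
\end{prop}

\begin{proof}
Let $\alpha$ be in the kernel. It vanishes in the henselizations of $K$ at these valuations as well.

If $q=1$, then $\alpha$ is unramified on $\C$ by the purity of the branch locus, and it is trivial on each $Y_v$. So it vanishes in every $K^h_y$. The converse is clear, and \eqref{eq:Nis} gives the assertion.

Let $q\ge2$. We may assume that $n=\ell$ is prime. By \eqref{eq:Nis} and Lemma \ref{lem:H1}, it suffices to find a model on which $\alpha$ vanishes in $K_P^h$ for every closed point $P$.

Suppose $\ell=p=\ch K$, and put $R=\OO^h_{\C,P}$. The class $\alpha$ vanishes in the henselization of $K_P^h$ at each height one prime of $R$. The Gersten complex for the \'etale cohomology of $\Omega_{\log}^{q-1}$ on a regular local $\mathbb F_p$-algebra is exact \cite[Thm.~4.1]{Shi07}. So $\alpha$ comes from $H^1(R,\Omega^{q-1}_{\log})$. This group is generated by the classes of $z\dlog c_1\wedge\dots\wedge\dlog c_{q-1}$ with $z\in R$ and $c_1,\dots,c_{q-1}\in R^\times$. Hence $\alpha=i_R(a)$ for some $a$. As $\alpha$ vanishes in $K_\wp$, Theorem \ref{thm:kato}\,(i) gives $a=0$.

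From now on $\ell\ne\ch K$. By a norm argument, we may assume that $F$ contains a primitive $\ell$-th root of unity $\zeta$. Then $\alpha$ is a sum of symbols in $K^M_q(K)/\ell$. After blowing up, $Y$ and the divisors of their entries form a strict normal crossing divisor $Z$. We also write $Z$ for its reduced total transforms.

Call a closed point $P$ \emph{bad} if $\alpha\ne0$ in $K_P^h$. Each model has finitely many bad points, because the section of $\HH^q_\ell$ given by $\alpha$ is generically zero. Blow them all up, and repeat. Bad points lie over bad points. So if this process never stops, there is an infinite chain $P_0,P_1,\dots$ of bad points, each on the blow-up of the previous one. The union of their local rings is a valuation ring \cite[Lem.~12]{Abh56}. Let $w$ be its valuation. Then
\begin{equation}\label{eq:bad}
\alpha\ne0\quad\text{in the henselization }K^h_w=\varinjlim K^h_{P_e}.
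\end{equation}
We derive a contradiction. A non-trivial proper coarsening of $w$ would be horizontal or vertical, and its henselization would lie in $K_w^h$. So $w$ has rank one.

We can choose $P=P_e$ and regular parameters $x,y\in\OO_{\C,P}$ such that, near $P$, one of the following holds:
\begin{itemize}
\item[(a)] $Z=\{x=0\}$;
\item[(b)] $Z=\{xy=0\}$, and $w(y)/w(x)$ is irrational.
\end{itemize}
Indeed, if every $P_e$ is a double point of $Z$, then the Euclidean algorithm for $w(x)$ and $w(y)$ never stops.

Put $R=\OO^h_{\C,P}$, with maximal ideal $\m$ and residue field $\kappa$. By a monomial we mean $x^ay^b$ with $a,b\ge0$. If $\ell=\ch\kappa$, then $(\zeta-1)^\ell$ is a unit times a monomial $\mu_0$. Otherwise put $\mu_0=1$. Choose coprime positive integers $v(x),v(y)$ such that
\begin{equation}\label{eq:weights}
\begin{gathered}
\text{the monomials $\mu$ with $v(\mu)\le v(\mu_0)$ have distinct values, and}\\
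v(\mu)>v(\mu_0)\ \Longrightarrow\ w(\mu)>w(\mu_0).
\end{gathered}
\end{equation}
To do so, take $\tau=w(y)/w(x)$ in case (b), and any smaller positive irrational number $\tau$ in case (a). The real weights $(1,\tau)$ satisfy \eqref{eq:weights}, and so do all rational weights close enough to them.

These weights define a monomial valuation $v$ of $K^h_P$, whose restriction to $K$ is vertical. So $\alpha$ vanishes in the completion $E$ of $K^h_P$ at $v$. Choose a basis $t,\pi$ of the group $x^\Z y^\Z$ with $v(t)=0$ and $v(\pi)=1$. The residue field of $E$ is $\kappa(t)$.

Let $I_m\subset R$ be the ideal generated by the monomials of value at least $m$. Let $U^0\subset K^M_q(K^h_P)/\ell$ be generated by the symbols with entries in $R[1/xy]^\times$. For $m\ge1$, let $U^m$ be generated by those among them whose first entry is in $1+I_m$. We have $\alpha\in U^0$.

\begin{claim}
If $0\le m\le v(\mu_0)$ and $\alpha\in U^m$, then $\alpha\in U^{m+1}$.
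\end{claim}

\begin{proof}
We follow the computation of Bloch and Kato \cite[\S4]{BK86}.

\smallskip\noindent\emph{Case $m=0$.} Modulo $U^1$, we can write
\begin{equation}\label{eq:four}
\alpha\equiv\tilde a_0+\tilde a_1\{t\}+\tilde a_2\{\pi\}+\tilde a_3\{t,\pi\},
\end{equation}
where the $\tilde a_e$ are sums of symbols in $R^\times$. The Steinberg relation lifts from $\kappa$ to $R$. So, modulo $U^1$, the right side depends only on the reductions $a_e\in K_*^M(\kappa)/\ell$. These are recovered from the image of $\alpha$ in $E$ by the residue and specialization maps at $\pi$ and then at $t$. Hence they vanish.

\smallskip\noindent\emph{Case $0<m<v(\mu_0)$.} Here $\ell=p=\ch\kappa$, and $v(\mu_0)=pv(p)/(p-1)$. We may assume that there is a monomial $\mu$ of value $m$. It is unique, and it generates $I_m/I_{m+1}$ over $\kappa$. For $f\in R^\times\mu$ and $g\in\m$, the Steinberg relation gives
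\[
\{1+f,1+g\}=-\Bigl\{1+\frac{fg}{1+f},\,-f(1+g)\Bigr\},\qquad\{1+f,-f\}=0 .
\]
Note that $-1$ is a $p$-th power or lies in $1+\m$. Let $a\in\kappa$ and $c_2,\dots,c_q\in\kappa^\times x^\Z y^\Z$. By the first identity, the class
\[
\{1+\tilde a\mu,\tilde c_2,\dots,\tilde c_q\}\in U^m/U^{m+1}
\]
does not depend on the lifts. It is additive in $a$, and it is multilinear and alternating in the $c_e$. By the second identity, it vanishes for $c_2=a\mu$. Its value for $c_2=a$ is therefore additive in $a$. These are the defining relations of differential forms \cite[Lem.~4.2]{BK86}. Put
\[
\Omega^*=\Omega_\kappa^*\otimes{\textstyle\bigwedge^*}(\dlog x,\dlog y)\subset\Omega^*_{\kappa(x,y)}.
\]
We obtain a surjection
\[
\rho:\Omega^{q-1}\to U^m/U^{m+1};\quad a\dlog c_2\wedge\dots\wedge\dlog c_q\mapsto\{1+\tilde a\mu,\tilde c_2,\dots,\tilde c_q\},
\]
which kills $\mu^{-1}d(\mu\eta)$ for all $\eta\in\Omega^{q-2}$.

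Write $\alpha\equiv\rho(\omega)$ and $\mu\omega=\pi^m(\omega_1+\omega_2\wedge\dlog\pi)$, with forms $\omega_1,\omega_2$ over $\kappa(t)$. By \cite[Cor.~1.4.1]{BK86} and \cite{Kat82}, the same symbols identify the $m$-th graded piece of $K^M_q(E)/p$ with $\Omega^{q-1}_{\kappa(t)}$ if $p\nmid m$. If $p\mid m$, they identify it with the quotient of $\Omega^{q-1}_{\kappa(t)}\oplus\Omega^{q-2}_{\kappa(t)}$ by the closed forms. When $p\nmid m$, we can remove $\omega_2$ by subtracting a form $d(\pi^m\eta)$, which does not change the class in $E$. In both cases, the vanishing of $\alpha$ in $E$ gives
\[
d(\mu\omega)=0 .
\]

If an exponent of $\mu$ is prime to $p$, Cartan's formula for $x\partial_x$ or $y\partial_y$ shows that $\mu\omega=d(\mu\eta)$ with $\eta\in\Omega^{q-2}$. If $\mu=\mu_1^p$, then $d\omega=0$. By the Cartier isomorphism, $\omega$ is a sum of an exact form and of forms $a^p\dlog c_2\wedge\dots\wedge\dlog c_q$. The latter are killed by $\rho$, because $v(p)+m/p>m$ implies
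\[
1+\tilde a^p\mu\equiv(1+\tilde a\mu_1)^p\pmod{I_{m+1}}.
\]
In either case, $\rho(\omega)=0$.

\smallskip\noindent\emph{Case $m=v(\mu_0)>0$.} The $p$-th root of $1+\tilde a(\zeta-1)^p$ defines an \'etale extension of $R$, which reduces to $X^p-X=a$. So \eqref{eq:four} holds modulo $U^{m+1}$, now with $\tilde a_e=i_R(a_e)$ and $a_e\in H^*_p(\kappa)$. The group $U^{m+1}$ vanishes in $E$ by Hensel's lemma. Theorem \ref{thm:kato}\,(i), applied to $E$ and to $\kappa((t))$, shows that all $a_e$ are zero.
\end{proof}

Thus $\alpha\in U^{v(\mu_0)+1}$. By \eqref{eq:weights} and Hensel's lemma, every element of $1+I_{v(\mu_0)+1}$ is an $\ell$-th power in $K_w^h$. This contradicts \eqref{eq:bad}.
\end{proof}

\section{Tate--Shafarevich groups}\label{sec:sha}

\begin{dfn}\label{def:rK}
Let $K$ be a function field over $F$, and choose a model. Define inductively
\[
r_d(K):=\operatorname{rank}H_1(\Gamma,\Z),\qquad r_s(K):=\sum_vr_s(\kappa_v)\quad(1\le s<d),
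\]
where $v$ runs through the components of $Y$. Define $w_q(K)$ by \eqref{eq:w}.
\end{dfn}

All these numbers vanish for a rational function field over a finite extension of $F$. A blow-up adds a projective line to $Y$ and preserves the homotopy type of $\Gamma$. So the definition does not depend on the model. We identify $H_1(\Gamma,\Z/n)$ with the group of $\Z/n$-valued functions $z$ on the branches such that
\begin{equation}\label{eq:cycle}
\sum_vz(P,v)=0\ \text{ for each }P,\qquad\sum_Pz(P,v)=0\ \text{ for each }v .
\end{equation}

\begin{thm}\label{thm:sha}
For all $d\ge0$ and $q,n\ge1$, we have $W^q_n(K)\simeq(\Z/n)^{\oplus w_q(K)}$.
\end{thm}

\begin{proof}
Both sides vanish for $q>d+2$. For $d=0$, the left side vanishes by the Chebotarev density theorem and the Brauer--Hasse--Noether theorem. Let $d\ge1$, and assume the theorem for $d-1$. Fix a model. Let $W_0\subset W:=W^q_n(K)$ be the subgroup of classes which vanish in every $K_\wp$.

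\begin{claim}
If $q\le d+1$, then $W=W_0$.
\end{claim}

\begin{proof}
Let $\alpha\in W$ and $\wp=(P,v)$. Let $\beta$ be a symbol over $K_\wp$ of length $d+2-q\ge1$. By weak approximation and \eqref{eq:cont}, there is a symbol $\beta'$ over $\Frac\wh\OO_{\C,P}$ with $\alpha\beta'=\alpha\beta$ at $\wp$, and with $\alpha\beta'=0$ at the other branch through $P$, if there is one.

Any other height one prime $\mathfrak p$ of $\wh\OO_{\C,P}$ lies over a point of $C_0$, since $\wh\OO_{\C,P}/\mathfrak p$ is finite over $O_F$. So $\alpha$ vanishes in the completion at $\mathfrak p$. Theorem \ref{thm:rec}\,(i) now gives $\inv_\wp(\alpha\beta)=0$. By Lemma \ref{lem:detect}\,(i), $\alpha$ vanishes in $K_\wp$.
\end{proof}

\begin{claim}
If $q=d+2$, then $\alpha\mapsto(\inv_\wp\alpha)_\wp$ induces $W/W_0\simeq H_1(\Gamma,\Z/n)$.
\end{claim}

\begin{proof}
We have $H_n^{d+2}(\kappa_v)=0$, and $\Omega^{d+1}_{\kappa_v}=0$ if $\ch\kappa_v=p$. So, by Theorem \ref{thm:kato}, $\alpha=\lambda(0,b_v)$ in $K_v$ for a unique $b_v\in H^{d+1}_n(\kappa_v)$. Moreover $\inv_{(P,v)}\alpha=\inv_Pb_v$. The two relations \eqref{eq:cycle} are then the two parts of Theorem \ref{thm:rec}.

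Conversely, let $z$ satisfy \eqref{eq:cycle}. By Lemma \ref{lem:exist}, there are classes $b_v$ with $\inv_Pb_v=z(P,v)$ for all $P$. Put $\gamma_v=\lambda(0,b_v)$. At a double point $P$, with $Y_v=\{t=0\}$ and $Y_{v'}=\{t'=0\}$, put
\[
\gamma_P=i_R(c)\{t',t\},\qquad R=\OO^h_{\C,P},\quad c\in H^d_n(\kappa(P)),\quad\inv c=z(P,v).
\]
At the other closed points put $\gamma_P=0$. These classes are tame at each branch and have the same invariant there. So they come from some $\alpha\in H_n^{d+2}(K)$ by Lemma \ref{lem:glue}. At $x\in C_0$, the class $\alpha$ is inflated from $H^{d+2}_n(F(x))=0$. Hence $\alpha\in W$.
\end{proof}

Let $\alpha\in W_0$. The extension $(\kappa_v)_P/\kappa_v$ is separable, so $\alpha$ is tame in $K_v$ by Lemma \ref{lem:detect}\,(ii). Write $\alpha=\lambda(a_v,b_v)$. Both $a_v$ and $b_v$ vanish in every $(\kappa_v)_P$, by Theorem \ref{thm:kato}\,(i). We obtain a homomorphism
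\begin{equation}\label{eq:theta}
\theta:W_0\to\bigoplus_v\bigl(W^q_n(\kappa_v)\oplus W^{q-1}_n(\kappa_v)\bigr).
\end{equation}

\begin{claim}
The map $\theta$ is surjective. Its kernel is $H^1(\Gamma,\Z/n)$ for $q=1$, and zero for $q\ge2$.
\end{claim}

\begin{proof}
For surjectivity, apply Lemma \ref{lem:glue} with $\gamma_v=\lambda(a_v,b_v)$ and all $\gamma_P=0$. The resulting class vanishes in every $K^h_P$, and therefore lies in $W_0$.

Let $\theta(\alpha)=0$, and blow up a closed point. Then $\alpha$ lies in the group $W_0$ of the new model. For $q\le d+1$ this is the first claim, and for $q=d+2$ it follows from the first relation in \eqref{eq:cycle}. The exceptional curve is a projective line, so its groups $W^*_n$ vanish by the induction hypothesis. Thus $\alpha$ vanishes at the new component as well. By repeating this, we see that $\alpha$ vanishes at all vertical valuations. Proposition \ref{prop:LG} now identifies the kernel.
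\end{proof}

By the three claims, $W$ is an iterated extension of free $\Z/n$-modules of finite rank, so it is free. Let $P_K(T)$ be the generating polynomial of the ranks. Then
\[
P_K(T)=r_d(K)(T+T^{d+2})+(1+T)\sum_vP_{\kappa_v}(T).
\]
The polynomials \eqref{eq:w} satisfy the same recursion.
\end{proof}

Put $W^q(K):=\varinjlim_nW^q_n(K)$. Its $n$-torsion subgroup is $W^q_n(K)$, so
\begin{equation}\label{eq:div}
W^q(K)\simeq(\Q/\Z)^{\oplus w_q(K)}.
\end{equation}

\section{Galois symbol map}\label{sec:symbol}

Let $d\ge1$, let $i+j=d-1$ with $i,j\ge0$, and let $n$ be invertible in $F$. By the definition of the Galois symbol map, $S^j_n(A)$ is generated by the classes
\[
\Cor_{L/F}(\delta(a)\cup\beta)\qquad(L/F\text{ finite},\ a\in A(L),\ \beta\in K^M_j(L)),
\]
where $\delta$ is the Kummer map. Over any field, the Weil pairing sends $\delta(a)\cup\delta(a')$ to zero for points $a$ of $A$ and $a'$ of $A^t$ (\Cf\cite[Chap.~I, \S3]{Mil06}). So $S^j_n(A)$ and $S^i_n(A^t)$ are orthogonal, by the projection formula and the double coset formula. Both $D^j_n(A)$ and $W(A)$ are additive covariant functors of $A$.

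\subsection*{Jacobian varieties}
Let $f:C\to\Spec F$ be a smooth projective geometrically connected curve with a rational point $x_0$. Let $K$ be its function field and $J$ its Jacobian.

\begin{prop}\label{prop:jac}
There are isomorphisms $D^j_n(J)\simeq W_n^{j+2}(K)$ and $W(J)\simeq W^2(K)$. They commute with the action of correspondences on $C$.
\end{prop}

\begin{proof}
Put $q=j+2$ and $H^q(C)=H^q(C,\Z/n(q-1))$. Let $N^q\subset H^q(C)$ be the group of classes vanishing at the generic point. Let $P^q$ be the group of classes vanishing at all closed points. A class in $H^q(C)$ vanishes in $K_x$ if and only if it vanishes at $x$. The localization sequence and \eqref{eq:NR} therefore give
\[
W^q_n(K)=P^q/N^q,\qquad N^q=\sum_{x\in C_0}x_*\bigl(K^M_j(F(x))/n\bigr),
\]
where $x_*$ is the Gysin map.

The point $x_0$ splits $Rf_*\Z/n$. This gives
\[
H^q(C)=H^q_n(F)\oplus H'\oplus x_{0*}\bigl(K_j^M(F)/n\bigr),
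\]
where $H'=\Ker x_0^*\cap\Ker f_*=H^{j+1}(F,J[n](j))$. Elements of $P^q$ have no component in the first summand, and the third summand lies in $N^q$. So $W^q_n(K)=(P^q\cap H')/(N^q\cap H')$.

The Kummer class of a point of $J(L)=\Pic^0(C_L)$ is the cycle class of a divisor. Hence $S^j_n(J)\subset N^q$. For $\beta\in K^M_j(F(x))$, we have
\begin{equation}\label{eq:gysin}
x_*\beta-x_{0*}(N_{F(x)/F}\beta)=\Cor_{F(x)/F}\bigl(\delta(x-x_0)\cup\beta\bigr).
\end{equation}
It follows that $N^q\cap H'=S_n^j(J)$, and that this group is generated by the classes \eqref{eq:gysin}. The same holds with $i$ in place of $j$.

Up to sign, \eqref{eq:cup} is induced by the cup product on $C$ followed by $f_*$. By the projection formula, $\alpha\in H'$ pairs with the class \eqref{eq:gysin} attached to $\beta\in K^M_i(F(x))$ to give $\pm\inv(\alpha(x)\beta)$. Lemma \ref{lem:detect}\,(i) shows that $S^i_n(J)^\perp=P^q\cap H'$. This proves the first isomorphism.

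For the second, recall that $H^1(F,J)=\Ker(x_0^*:\Br(C)\to\Br(F))$. Up to sign, Tate's pairing is the evaluation of Brauer classes on divisors \cite{Lic69}. By Lemma \ref{lem:detect}\,(i), $W(J)$ consists of the classes with trivial evaluation on $\Pic^0(C_L)$ for all $L$. These are the classes vanishing at all closed points, which form $W^2(K)$.

In both cases, the identification with Galois cohomology is the map to the middle graded piece of the Leray filtration for $f$. So it commutes with correspondences.
\end{proof}

\subsection*{Toric ranks and correspondences}

\begin{dfn}\label{def:rA}
Fix a prime $\ell_0\ne p$, and put $M_d=V_{\ell_0}(A)(-1)$. For $s=d,\dots,1$, let $I_s$ be the inertia subgroup of the absolute Galois group $G_{F_s}$. Define $G_{F_{s-1}}$-modules
\[
T_s:=\Ker\bigl(M_s^{I_s}\to(M_s)_{I_s}\bigr),\qquad M_{s-1}:=M_s^{I_s}/T_s .
\]
Let $X_s(A)$ be the space of $G_{F_{s-1}}$-invariants in $T_s$, and put $r_s(A):=\dim X_s(A)$.
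\end{dfn}

Each $X_s$ is an additive functor. A polarization gives a non-degenerate form on $M_s$, and $T_s$ is the radical of its restriction to $M_s^{I_s}$. The description of $r_s(A)$ in the introduction is thus Grothendieck's orthogonality theorem \cite[Exp.~IX]{SGA7}.

For a prime $\ell$, let $V^q(K)$ be the rational $\ell$-adic Tate module of $W^q(K)$. A \textbf{correspondence} is a $\Z$-linear combination of pairs of $F$-embeddings $f,g:K\to K'$ into function fields $K'$. Such a pair acts by $\Cor_g\circ\Res_f$, and its transpose is $(g,f)$.

\begin{lem}\label{lem:trace}
Let $C$, $K$ and $J$ be as above. Then $r_s(J)=r_s(K)$. Moreover, assume that $\ell\ne\ch F$ or $q=2$. For every correspondence $c$ equal to its transpose, we have $\tr(c\mid X_s(J))\in\Q$ and
\[
\tr(c\mid V^q(K))=\sum_{s=1}^d\left(\binom{d-s}{q-1}+\binom{d-s}{q-s-2}\right)\tr(c\mid X_s(J)).
\]
\end{lem}

\begin{proof}
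We make the proof of Theorem \ref{thm:sha} functorial for embeddings $K\subset K'$ of arbitrary function fields over $F$.

\smallskip\noindent\emph{Step 1: graphs.} Put
\[
G_d(K)=H^1(Y_{\Nis},\Q)=H^1(\Gamma,\Q),\qquad G'_d(K)=H_1(\Gamma,\Q).
\]
Neither space changes under a blow-up. We may thus regard $z\in G'_d(K)$ as a function on the branches of all models. For a branch $\wp'=(P',v')$ of $K'$ above $\wp=(P,v)$, put
\[
[\wp':\wp]=e(v'/v)\,[(\kappa_{v'})_{P'}:(\kappa_v)_P].
\]
These numbers add up to $[K':K]$ as $\wp'$ runs over the branches above $\wp$. For $\alpha\in W^{d+2}_n(K)$, we have $\inv_{\wp'}\alpha=[\wp':\wp]\inv_\wp\alpha$. Since $V^{d+2}(K)$ maps onto $G'_d(K)\otimes\Ql$, the rule $(\Res z)(\wp')=[\wp':\wp]z(\wp)$ sends cycles to cycles.

By \eqref{eq:loc}, an element of $G_d(K)$ is represented by a finitely supported function $\chi$ on the branches. Its pull-back is represented by $\wp'\mapsto\chi(\wp)$. The perfect pairing $\langle\chi,z\rangle=\sum_\wp\chi(\wp)z(\wp)$ therefore satisfies
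\begin{equation}\label{eq:scale}
\langle\Res\chi,\Res z\rangle=[K':K]\,\langle\chi,z\rangle .
\end{equation}

For $s<d$, put $G_s(K)=\bigoplus_vG_s(\kappa_v)$ and $G'_s(K)=\bigoplus_vG'_s(\kappa_v)$. Here $v$ runs through all vertical valuations, and almost all terms vanish. Restriction sends the $v$-component to the components at all $v'\mid v$. Pair these spaces by $\sum_vv(\pi_F)\langle\ ,\ \rangle_v$. By the formula $\sum_{v'\mid v}e(v'/v)[\kappa_{v'}:\kappa_v]=[K':K]$, the relation \eqref{eq:scale} holds again. In particular, all restriction maps on $G_s$ and $G'_s$ are injective. Both spaces have dimension $r_s(K)$.

\smallskip\noindent\emph{Step 2: the filtration.} In \eqref{eq:theta}, the component $b_v$ does not depend on the uniformizer, and $b_{v'}=e(v'/v)\Res b_v$. So $b_v/v(\pi_F)$ is compatible with restriction on rational Tate modules. When all $b_v$ vanish, the $a_v$ are compatible with restriction too. By induction on $d$, the functor $V^q$ thus has a filtration whose graded pieces are
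\[
\binom{d-s}{q-1}\text{ copies of }G_s\otimes\Ql\quad\text{and}\quad\binom{d-s}{q-s-2}\text{ copies of }G'_s\otimes\Ql\qquad(1\le s\le d).
\]

Consider a single pair $c=(f,g)$. Let $K''/K$ be a normal closure of $g:K\to K'$, and let $h$ be the inseparable degree of $g$. Then
\begin{equation}\label{eq:action}
\Res_{K''/K}\circ\,c=h\sum_\sigma\Res_{\sigma f},
\end{equation}
where $\sigma$ runs through the embeddings $K'\to K''$ for which $\sigma g$ is the inclusion. Restriction is injective on the graded pieces. Hence $c$ preserves the filtration, and its action on each piece is determined by \eqref{eq:action}. This action is therefore defined over $\Q$ and independent of $\ell$. Taking $\ell=\ell_0$ and $q=1$ or $d+2$, we obtain it on all $G_s(K)$ and $G'_s(K)$.

By \eqref{eq:scale} and \eqref{eq:action}, we have
\[
\langle c\chi,z\rangle=\langle\Res_f\chi,\Res_gz\rangle=\langle\chi,c^tz\rangle .
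\]
So a correspondence equal to its transpose has the same trace on $G_s(K)$ and $G'_s(K)$.

\smallskip\noindent\emph{Step 3: comparison with $X_s$.} For any function field $K$, apply Definition \ref{def:rA} to $M_d=H^1(C_{\ol F},\Q_{\ell_0})$. A regular curve is geometrically unibranch, so the cup product on $M_d$ is non-degenerate. We have $M_d^{I_d}=H^1(Y_{\ol k},\Q_{\ell_0})$. This is the invariant cycle theorem in degree one, which follows from purity and the fact that the intersection form of a connected fiber has a one-dimensional radical. There is an exact sequence
\[
0\to H^1(\Gamma_{\ol k},\Q_{\ell_0})\to H^1(Y_{\ol k},\Q_{\ell_0})\to\bigoplus_vH^1(Y_{v,\ol k},\Q_{\ell_0})\to0 ,
\]
where $\Gamma_{\ol k}$ is the dual graph of $Y_{\ol k}$. The form on the middle term is a sum of non-zero multiples of the cup products on the geometric components. So the first term is $T_d$, and the last term is $M_{d-1}$. The graph $\Gamma$ is the quotient of $\Gamma_{\ol k}$ by $G_k$. Hence the invariants of $T_d$ are $G_d(K)\otimes\Q_{\ell_0}$.

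By induction, we obtain $X_s\simeq G_s\otimes\Q_{\ell_0}$ for all $s$, compatibly with restriction. By \eqref{eq:action}, this is compatible with correspondences as well. For our curve, $H^1(C_{\ol F},\Q_{\ell_0})=V_{\ell_0}(J)(-1)$, and the lemma follows.
\end{proof}

\subsection*{Proof of the main theorems}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Assertion (i) follows from Theorem \ref{thm:sha}, Proposition \ref{prop:jac} and the equality $r_s(J)=r_s(K)$.

For (ii), we may assume $A\neq0$. Choose a curve $C$ as above and a homomorphism $\iota:A\to J$ with finite kernel. For instance, take a smooth complete intersection curve through the origin of $A^t$ (\Cf\cite[Thm.~10.1]{Mil86}). Then $\iota^t\iota$ is a polarization of $A$. For a suitable integer $m\ge1$, the map $\varpi=m(\iota^t\iota)^{-1}\iota^t$ is a homomorphism $J\to A$. Put $e=\iota\varpi$. Then
\[
\varpi\iota=m,\qquad e^2=me,
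\]
and $e$ is fixed by the Rosati involution. After doubling $m$, we may assume that $e$ is induced by a correspondence equal to its transpose.

We have $\tr(e\mid X_s(J))=m\,r_s(A)$. Put $q=j+2$. By Lemma \ref{lem:trace}, the idempotent $e/m$ has rank $w_q(A)$ on $V^q(K)$ for every $\ell\neq\ch F$. Let $B$ be the image of $e$ on the part of $W^q(K)$ prime to $\ch F$. It is divisible by \eqref{eq:div}, so $B[n]\simeq(\Z/n)^{\oplus w_q(A)}$. Consider the map
\[
\varpi:B[n]\subset D^j_n(J)\to D^j_n(A).
\]
Its kernel is killed by $m$, because $\iota\varpi=e$ acts as $m$ on $B$. Its cokernel is killed by $m^2$, because $\varpi e\iota=m^2$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:WC}]
For Jacobians, use Proposition \ref{prop:jac} and \eqref{eq:div}. In general, apply the preceding argument to $W(J)=W^2(K)$, now with all primes $\ell$. We find $eW(J)\simeq(\Q/\Z)^{\oplus w_2(A)}$. The map $\varpi:eW(J)\to W(A)$ has finite kernel, and its cokernel is killed by $m^2$. Its image is divisible, so it is a direct summand isomorphic to $(\Q/\Z)^{\oplus w_2(A)}$.

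Finally, suppose that $A\neq0$ extends to an abelian scheme $\A$ over the rank $d$ valuation ring $\OO$ of $F$. This ring is henselian with residue field $F_0$. Embed $\A^t$ in a projective space. By Poonen's Bertini theorem \cite{Poo04}, its closed fiber contains a smooth complete intersection curve through the origin. By lifting the equations, we obtain a smooth projective curve $\C\subset\A^t$ over $\OO$. It has a section by Hensel's lemma.

Let $\mathscr I$ be the ideal sheaf of this curve in the geometric closed fiber $\ol A^t$ of $\A^t$. Anti-ample line bundles on an abelian variety have cohomology only in the top degree. So the Koszul resolution gives
\[
H^1(\ol A^t,\mathscr I\otimes\mathscr L)=0\quad\text{for all }\mathscr L\in\Pic^0(\ol A^t).
\]
It follows that the curve is geometrically connected, and that restriction to it is injective on $\Pic^0(\ol A^t)$ and on the tangent space of this group. Hence $\A\to\J:=\Pic^0_{\C/\OO}$ is a closed immersion on the closed fiber, and therefore a closed immersion.

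Every $F$-point of $\J/\A$ extends to $\OO$ by properness. Its inverse image in $\J$ is an $\A$-torsor over $\OO$, which is trivial by Lang's theorem and Hensel's lemma. So $H^1(F,A)\to H^1(F,J)$ is injective, where $J=\J_F$. All iterated reductions of $\C_F$ are smooth, so all $r_s(J)$ vanish. We conclude that $W(A)\subset W(J)=0$.
\end{proof}

\end{document}
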